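# Multiplication from addition and divisibility: a short proof for rings of $S$-integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Ranero, Utreras and Vidaux proved that multiplication is positive-existentially definable from addition, divisibility and multiplication by $t$ in the $S$-integers of a global function field of odd characteristic, provided $|S|\ge2$. We deduce this from one elementary inequality, which follows from partial fractions and the product formula. The same proof covers characteristic two and number fields. We also give a short, unconditional proof of their decidability theorems for cofinite $S$.

## 1. Introduction

Let $R_0$ be $\mathbb F_p[t]$ or $\mathbb Z$, and let $K$ be a finite extension of its fraction field. Let $S$ be a set of places of $K$ containing the infinite ones, that is, the poles of $t$ or the archimedean places. Put
$$R=\mathcal O_{K,S}=\{x\in K: v(x)\ge0\text{ for all }v\notin S\}.$$
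Let $\mathcal L$ be the language $\{0,1,+,\mid\,\}$, together with the function $x\mapsto tx$ when $R_0=\mathbb F_p[t]$. We freely use linear polynomials over $R_0$ as terms, since subtraction can be removed with auxiliary variables.

**Theorem A.** *Suppose that $S$ is finite and $|S|\ge2$. Then the relation $z=xy$ is definable in $R$ by a positive-existential $\mathcal L$-formula without parameters. Consequently, the positive-existential $\mathcal L$-theory of $R$ is undecidable.*

**Theorem B.** *Suppose that $S$ contains all but finitely many places. Then the first-order $\mathcal L$-theory of $R$ is decidable.*

### Previous work

For function fields of odd characteristic, Theorem A is due to Martínez-Ranero, Utreras and Vidaux [MUV, Theorem 1.4]. For rings of integers of number fields it is due to Lipshitz [L]. After the cases treated in [CM, HM], Martínez-Ranero [M] recently proved it for all number fields.

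The proofs follow a plan of Lipshitz: define $y\ne0$, then multiplication or squaring of units, then squaring in general. They use different tools at each step.

| Step | Function fields [MUV] | Number fields [M] |
|---|---|---|
| $y\neq0$ | Density theorems of Lenstra and Kornblum | Chebotarev's density theorem |
| Units | A pigeonhole argument on valuations, with families of auxiliary primes | The Evertse–Schlickewei–Schmidt bound for unit equations |
| Squaring | The class group, the unit lattice, and estimates for a high power of a unit | Weil heights, rescaling at the finite places, and powers of a unit |

The existential part of Theorem B is [MUV, Theorems 1.2 and 1.3]. That proof uses decidability results for local fields. In the presence of $x\mapsto tx$, it is conditional on the existential decidability of $\mathbb F_p((t))$ with $t$ named. The unconditional statement follows from work of Fehm and Touchard [FT, Theorem 1.2]. For a single valuation it goes back to van den Dries [D].

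### What is new

Our main contribution is the proof of Theorem A in Section 2. A single inequality, Lemma 1, replaces all the arguments in the table. The definition of multiplication needs only the three textbook facts listed at the start of that section. It also bypasses squaring, and so covers characteristic two, which is excluded in [MUV].

We keep Lipshitz's three-step plan and three devices found in [L, MUV, M]:

- expressing $y\ne0$ by coprimality to a non-unit;
- testing a product by whether shifts are associates;
- making a unit large by a congruence.

Discarding one bad shift $x+a$ for each place is familiar from Runge's method, and it also occurs in [MUV, M]. Those proofs then use *one* good shift, which gives a linear height bound. We multiply *many* good shifts together and obtain a superlinear bound. This bound is strong enough to settle each of the three steps in a few lines.

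We claim no novelty for the statement of Theorem B. Section 4 gives a direct proof, so that all three main theorems of [MUV] are covered.

## 2. Defining multiplication

Assume that $S$ is finite and $|S|\ge2$. Let $|\cdot|_1,\dots,|\cdot|_s$ be the normalized absolute values at the places of $S$. At a complex place we take the ordinary modulus and list it twice, so that every $|\cdot|_i$ satisfies the triangle inequality. Put
$$N(x)=\prod_{i=1}^s|x|_i,\qquad \|x\|=\max_{1\le i\le s}|x|_i .$$
Then $N$ is multiplicative, $\|\cdot\|$ is subadditive and submultiplicative, and $N(x)\le\|x\|^s$. We use the following standard facts; see [N, R].

* **(F1)** $N(x)\ge1$ for every nonzero $x\in R$, by the product formula.
* **(F2)** Nonzero ideals of $R$ have finite index, and only finitely many maximal ideals have index below a given bound.
* **(F3)** $R^\times$ is infinite, since it has rank $|S|-1$.

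An ideal of finite index contains a nonzero element of the infinite ring $R_0$. So by (F2) we can fix a nonzero $M\in R_0$ lying in every maximal ideal of $R$ of index at most $8s$. Since $S$ contains an infinite place, $\|\cdot\|$ is unbounded on $MR_0$.

For a finite set $A\subset R_0$, write $x\prec_A d$ for the positive quantifier-free formula
$$\bigwedge_{a\in A}\bigl(x+a=0\ \vee\ x+a\mid d\bigr).$$

### The inequality

**Lemma 1.** *There is a set $A\subset MR_0$ with at most $8s$ elements such that, for all $x,d\in R$,*
$$x\prec_A d\ \text{ and }\ d\ne0\quad\Longrightarrow\quad \|d\|>(1+\|x\|)^2 .$$

*Proof.* Fix any set $B\subset MR_0$ with $4s$ elements, and let $\Delta$ be the product of $b-a$ over all ordered pairs of distinct $a,b\in B$. The constants implied by $\ll$ depend on $R$ and $B$, but not on $x$ or $d$.

Suppose that $x\prec_B d$ and $d\neq0$. For each $i$, choose $b_i\in B$ minimizing $|x+b_i|_i$. Let $C$ be a set of $3s$ elements of $B\setminus\{b_1,\dots,b_s\}$. For $a\in C$ and every $i$,
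$$1\ll|a-b_i|_i\le|x+a|_i+|x+b_i|_i\le2|x+a|_i .$$
Hence $x+a\neq0$, so $x+a\mid d$. Also $1+|x|_i\le1+|a|_i+|x+a|_i\ll|x+a|_i$. Multiplying over $i$ gives
$$1+\|x\|\ll N(x+a)\qquad(a\in C).$$

By partial fractions,
$$\frac{\Delta d}{\prod_{a\in C}(x+a)}=\sum_{a\in C}\ \frac{\Delta}{\prod_{b\in C\setminus\{a\}}(b-a)}\cdot\frac d{x+a}.$$
The left side is nonzero and the right side lies in $R$. So (F1) gives
$$(1+\|x\|)^{3s}\ll\prod_{a\in C}N(x+a)\le N(\Delta d)\ll\|d\|^s .$$
Thus there is a constant $c>0$ such that
$$x\prec_Bd\ \text{ and }\ d\ne0\quad\Longrightarrow\quad\|d\|\ge c\,(1+\|x\|)^3.\tag{1}$$

To remove $c$, choose $g\in MR_0$ with $\|g\|>2/c$, and let $A=B\cup(B+g)$. If $x\prec_Ad$ and $d\ne0$, then (1) applies to both $x$ and $x+g$. The number $\mu=\max(\|x\|,\|x+g\|)$ satisfies $\mu\ge\|g\|/2>1/c$. Therefore
$$\|d\|\ge c\,(1+\mu)^3>(1+\mu)^2\ge(1+\|x\|)^2.\qquad\blacksquare$$

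Fix this set $A$, and write $\prec$ for $\prec_A$. In the rest of this section all variables range over $R$.

### The three steps

**Lemma 2.** *We have $y\ne0$ if and only if there are $r,d$ with $r\prec d$ and $y\mid d-1$.*

*Proof.* If $y=0$, then $y\mid d-1$ forces $d=1$, and $r\prec1$ is impossible by Lemma 1.

Let $y\neq0$. Modulo any maximal ideal $\mathfrak p$, the set $-A$ misses a residue class, because either $|R/\mathfrak p|>8s$ or $A\subset\mathfrak p$. Only finitely many $\mathfrak p$ contain $y$. So the Chinese remainder theorem gives $r$ such that $\prod_{a\in A}(r+a)$ is invertible modulo $y$. Take for $d$ a multiple of this product that is congruent to $1$ modulo $y$. $\blacksquare$

**Lemma 3.** *Let $u$ be a unit. Then $w=uy$ if and only if $y+a$ and $w+au$ divide each other for every $a\in A$.*

*Proof.* Put $y'=w/u$. The condition says that $y+a$ and $y'+a$ divide each other for every $a\in A$, which is true if $y'=y$.

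Conversely, it implies that $y+a$ and $y'+a$ both divide their difference. So $y\prec y-y'$ and $y'\prec y-y'$. If $y\ne y'$ and $m=\max(\|y\|,\|y'\|)$, then Lemma 1 gives $2m\ge\|y-y'\|>(1+m)^2$, which is absurd. $\blacksquare$

**Proposition 4.** *We have $z=xy$ if and only if there are $u,w$ such that*

1. *$u\mid1$, $\ u-1\ne0$ and $w=uy$;*
2. *$x\prec u-1$, $\ y\prec u-1$ and $z\prec u-1$;*
3. *$x+u+a\mid z+w+ay$ for every $a\in A$.*

*Proof.* When $w=uy$, we have
$$z+w+ay=(z-xy)+(x+u+a)\,y .$$
So condition 3 then says that every $x+u+a$ divides $z-xy$.

Suppose that $z=xy$. Let $P$ be the product of the nonzero elements among $x+a$, $y+a$, $z+a$ for $a\in A$. By (F2) and (F3), the kernel of $R^\times\to(R/PR)^\times$ contains some $u\ne1$. This $u$ and $w=uy$ satisfy conditions 1–3.

Conversely, assume conditions 1–3, and let $m=\max(\|x\|,\|y\|,\|z\|)$. Conditions 1 and 2, with Lemma 1, give $\|u-1\|>(1+m)^2$. Hence
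$$\|x+u\|\ \ge\ \|u-1\|-\|x+1\|\ >\ m+m^2\ \ge\ \|z-xy\| .$$
But $x+u\prec z-xy$ by condition 3. If $z-xy$ were nonzero, Lemma 1 would give $\|z-xy\|>\|x+u\|$. So $z=xy$. $\blacksquare$

Conditions 2 and 3 are positive and quantifier-free. Condition 1 is positive-existential by Lemmas 2 and 3. This proves the definability statement of Theorem A.

The resulting formula has four quantified variables $u,w,r,d$ and at most $56s+2$ divisibilities between linear polynomials. For comparison, the formula for multiplying units in [M] uses $3^{18^9(|S|+1)}$ shifts.

## 3. Undecidability

As in [MUV] and [M], the second statement of Theorem A follows from the negative solution of Hilbert's tenth problem over $R$:

> For finite $S$, no algorithm decides whether a finite system of polynomial equations with coefficients in $R$ has a solution in $R$.

For function fields this is due to Shlapentokh [S1]; see also [S2]. It is now known for every infinite finitely generated commutative ring [KP], which includes the number field case.

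Our language provides only coefficients in $R_0$, so we recall the standard way to remove the others. The ring $R$ is a finitely generated $R_0$-algebra. Let $\theta=(\theta_1,\dots,\theta_k)$ be generators, and let $G(Y)=0$ be a finite system over $R_0$ generating their relations. Any system over $R$ can be written as $F(\theta,X)=0$, with $F$ defined over $R_0$. We claim that it is solvable in $R$ if and only if
$$G(Y)=0,\qquad F(Y,X)=0\tag{2}$$
is solvable in $R$.

For one direction, take $Y=\theta$. For the other, a solution $(\theta',\xi)$ of (2) gives an $R_0$-algebra map $\sigma\colon R\to R$ with $\sigma(\theta)=\theta'$. This map is injective, because every nonzero ideal contains a nonzero element of $R_0$. It therefore extends to an automorphism of $K$ over the fraction field of $R_0$, and so has finite order. Thus $\sigma$ is an automorphism of $R$, and $F(\theta,\sigma^{-1}\xi)=0$.

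By Section 2, the solvability of (2) translates effectively into a positive-existential $\mathcal L$-sentence. This completes the proof of Theorem A. $\blacksquare$

## 4. The cofinite case

We prove Theorem B by eliminating quantifiers with finitely many test points, a method of Weispfenning [W]. As in [MUV, FT], weak approximation separates the valuations. We need neither completions nor any decidability theorem.

Let $T$ be the finite set of normalized discrete valuations outside $S$, with $v(0)=\infty$. Consider formulas over $K$ whose atomic formulas are $f=0$ and $v(f)\le v(g)$, where $v\in T$ and $f,g$ are linear polynomials over $K$. The ring $R$ is defined by $\bigwedge_{v\in T}v(1)\le v(x)$, and on $R$ we have
$$x\mid y\iff(x\ne0\vee y=0)\wedge\bigwedge_{v\in T}v(x)\le v(y).$$
The field $K$ and each $v\in T$ are computable, so quantifier-free sentences can be evaluated. It therefore suffices to eliminate, effectively, the quantifier from $\exists x\,\varphi$. Here we may assume that $\varphi$ is a nonempty conjunction of atomic and negated atomic formulas, each involving $x$.

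**Reduction to one valuation.** Write each polynomial of $\varphi$ that involves $x$ as $\lambda(x-c)$, with $\lambda\in K^\times$ and $c$ free of $x$. Let $C$ be the finite set of these $c$. The cases $x=c$ are handled by substitution.

For $x\notin C$, every equation $\lambda(x-c)=0$ is false. So the remaining case is either contradictory or has the form
$$\exists x\,\Bigl(x\notin C\wedge\bigwedge_{v\in T}\varphi_v(x)\Bigr),\tag{3}$$
where $\varphi_v$ is a conjunction of weak and strict comparisons between values of $v$.

Fix values for the other variables. The set $U_v=\{x\in K\setminus C:\varphi_v(x)\}$ is $v$-adically open, because each $v(x-c)$ is locally constant outside $C$. By weak approximation, (3) holds if and only if every $U_v$ is nonempty. (If $T$ is empty, (3) holds because $K$ is infinite.)

**Test points.** Fix $v\in T$. Choose a uniformizer $\pi$, a set $\Gamma\ni1$ of representatives of the finitely many nonzero residue classes, and an integer $L$ with $L>2|v(\lambda)|$ for all the coefficients $\lambda$ above. Let $E$ consist of $1$, the polynomials of $\varphi_v$ that are free of $x$, and the differences $c-c'$ for $c,c'\in C$.

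*Claim. If $U_v$ is nonempty, then it contains one of the points*
$$c+\gamma\pi^ke\qquad(c\in C,\ \gamma\in\Gamma,\ e\in E,\ |k|\le L).$$

These points are given by a finite, computable list of linear polynomials in the other variables. Substituting them for $x$ therefore expresses $U_v\neq\emptyset$ without quantifiers, and Theorem B follows.

*Proof of the claim.* Let $x\in U_v$. Choose $c\in C$ maximizing $n=v(x-c)$. Then choose $e\in E$ with nonzero value minimizing $|n-v(e)|$, and put $k=n-v(e)$.

Suppose that $|k|\le L$. Choose $\gamma\in\Gamma$ so that $x'=c+\gamma\pi^ke$ satisfies $v(x'-x)>n$. By the maximality of $n$, we have $v(x'-c')=v(x-c')$ for all $c'\in C$. Hence $x'\in U_v$.

Suppose that $|k|>L$. Put $x'=c+\pi^{\pm L}e$, with the sign of $k$, and let $n'=v(x'-c)$. By the choice of $e$, for every $e'\in E$ the numbers $n$ and $n'$ lie on the same side of $v(e')$, at distance at least $L$ from it. In particular, for all $c'\in C$,
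$$v(x-c')=\min\{n,v(c-c')\},\qquad v(x'-c')=\min\{n',v(c-c')\},$$
so $x'\notin C$. Each value compared in $\varphi_v$ is thus of one of two kinds, for some $j$ with $|j|<L/2$:

- it equals $v(e')+j$ at both $x$ and $x'$, for some $e'\in E$; or
- it equals $n+j$ at $x$ and $n'+j$ at $x'$.

Every comparison between two such values has the same outcome at $x$ and at $x'$. Hence $x'\in U_v$. $\blacksquare$
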